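\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\ch}{CH}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1.}}

\title{More than Three Edge-disjoint Plane Spanning Paths\\ in a Point Set without Large Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of edge-disjoint plane straight-line spanning paths on a set $S$ of $n$ points in general position. Kindermann, Kratochv\'il, Liotta and Valtr proved that three such paths exist when $n\ge 10$.

We prove that four such paths exist unless $S$ spans a convex polygon with at least $\lfloor n/8\rfloor$ vertices and at most one point of $S$ inside. Even in that case, there are four edge-disjoint plane paths of which two are spanning and the other two miss at most eight points each.

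We also show that the number of paths grows as $S$ moves away from convex position. If the largest subset of $S$ in convex position has $\tau$ points, then $S$ has at least $3+\lfloor \log(n/4)/\log(21\tau)\rfloor$ edge-disjoint plane spanning paths.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, no three on a line. We look for as many straight-line spanning paths of $S$ as possible, such that no path crosses itself and no segment is an edge of two paths. Different paths are free to cross.

For points in convex position, a construction of Bernhart and Kainen~\cite{BK} gives $\lfloor n/2\rfloor$ paths. For arbitrary sets, Aichholzer et al.~\cite{AHK} found two paths, and Kindermann et al.~\cite{KKLV} found three when $n\ge10$. Anti\'c et al.~\cite{ADF} record three as the best known lower bound and ask how far it can be raised. Our first result gives a fourth path for every set that does not contain a very large, almost empty convex polygon.

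\begin{theorem}\label{thm:four}
Let $S$ be a set of $n\ge 32$ points in general position in the plane.
\begin{enumerate}
\item[(a)] If every convex polygon with at least $\lfloor n/8\rfloor$ vertices, all from $S$, has at least two points of $S$ in its interior, then $S$ has four edge-disjoint plane spanning paths.
\item[(b)] With no further assumption, $S$ has four edge-disjoint plane paths such that two are spanning and each of the other two misses at most eight points.
\end{enumerate}
\end{theorem}

In particular, part (a) applies if $S$ has no empty convex polygon with $\lfloor n/16\rfloor$ or more vertices. We have not been able to remove the hypothesis of part (a), so the number of spanning paths known for \emph{every} large set remains three. Under stronger hypotheses of the same kind, we obtain arbitrarily many paths. Let $\tau(S)$ be the largest size of a subset of $S$ in convex position.

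\begin{theorem}\label{thm:many}
Every set $S$ of $n\ge 10$ points in general position has at least
\[
3+\left\lfloor \frac{\log (n/4)}{\log (21\,\tau(S))}\right\rfloor
\]
edge-disjoint plane spanning paths.
\end{theorem}

The bound tends to infinity whenever $\tau(S)=n^{o(1)}$. It is $\Omega(\log n/\log\log n)$ when $\tau(S)=O(\log n)$, as in the sets of Erd\H{o}s and Szekeres~\cite{ES}. The proof also applies to cycles and to random sets.

\begin{corollary}\label{cor:cycles}
If $k\ge1$ and $n\ge 2(21\,\tau(S))^{k-1}+3$, then $S$ has $k$ edge-disjoint plane spanning cycles.
\end{corollary}

\begin{corollary}\label{cor:random}
With probability tending to one, a set of $n$ independent uniform random points in a square has $\Omega(\log\log n)$ edge-disjoint plane spanning paths.
\end{corollary}

These are packing results for complete geometric graphs, and more is known for other spanning structures. Every set has $\lfloor n/3\rfloor$ edge-disjoint plane spanning trees~\cite{BG}. Logarithmically many edge-disjoint plane perfect matchings exist when $n$ is even~\cite{BBMS}, and so do logarithmically many spanning cycles if each edge may be crossed once by its own cycle~\cite{Trao}. As in the construction for matchings, we use the edges across a dividing line for one subgraph and recurse on both sides. The additional work lies in joining the parts into paths without crossings or repeated edges.

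\paragraph{Paper organization}
Section~\ref{sec:prelim} describes our two tools, zig-zag paths and chains of cells, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:one} treats a single path with prescribed endpoints and two forbidden edges. Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}, and Theorem~\ref{thm:many} and the corollaries in Section~\ref{sec:many}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All point sets are finite and in general position, and all edges are straight segments. We write $P\circ Q$ for the concatenation of two paths at a common endpoint, and $P^{-1}$ for the reverse of $P$. The line through $p$ and $q$ is $\overline{pq}$, and the convex hull of $X$ is $\ch(X)$. The vertices of $\ch(X)$ are the \emph{extreme points} of $X$. Two extreme points $s,t$ cut the boundary of $\ch(X)$ into two \emph{arcs} from $s$ to $t$. A set $X$ \emph{contains} an edge if it contains both endpoints. A subset $X\subseteq S$ is an \emph{island} if $\ch(X)\cap S=X$. An \emph{$(s,t)$-path} of $X$ is a plane spanning path of $X$ from $s$ to $t$.

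\begin{lemma}[{\cite[Lemma 5]{KKLV}}]\label{lem:st}
For any distinct $s,t\in X$, the set $X$ has an $(s,t)$-path.
\end{lemma}

A line is \emph{balanced} for $X$ if it passes through two points of $X$ and has at least $(|X|-3)/2$ points on each side. Rotating a line about a point $f\in X$ shows that $f$ lies on a balanced line.

\paragraph{Zig-zag paths}
The next lemma is the construction of Abellanas et al.~\cite{AGH}, see also~\cite{HS}, with extra points on the separating line. Extra points at the two ends already appear in~\cite{KKLV}. We need one in the middle as well.

\begin{lemma}\label{lem:zigzag}
Let $A$ and $B$ be nonempty sets on opposite sides of a horizontal line $\ell$, with $|A|-|B|\in\{0,1\}$. Let $o$ and $e$ be points of $\ell$ to the left and to the right of $\ell\cap\ch(A\cup B)$, respectively. Let $c\in\ell$ lie between them, and assume that no line through two points of $A\cup B$ contains $o$, $c$ or $e$.

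Then $A\cup B$ has an ordering $z_1,\dots,z_N$, alternating between $A$ and $B$, such that the path $o,z_1,\dots,z_N,e$ is plane. Here $z_1$ is the endpoint in $A$ of the leftmost edge of $\ch(A\cup B)$ that crosses $\ell$. For some $j$ with $2\le j\le N$, the path stays plane when $c$ is inserted between $z_{j-1}$ and $z_j$.
\end{lemma}

\begin{proof}
For $i=1,\dots,N-1$, let $R_i=(A\cup B)\setminus\{z_1,\dots,z_{i-1}\}$. Take the leftmost edge of $\ch(R_i)$ that crosses $\ell$, let $L_i$ be its line, and let $x_i=L_i\cap\ell$. Let $z_i$ be its endpoint in $A$ if $i$ is odd, and its endpoint in $B$ if $i$ is even. The last remaining point is $z_N$. Put $z_0=o$.

The points $x_1,x_2,\dots$ move strictly to the right, and $R_i\cup\{e\}$ lies on or to the right of $L_i$. We claim that $z_{i-1}$ is strictly to the left of $L_i$. This is clear for $i=1$. For $i>1$, it holds because $x_{i-1}$ is strictly to the left of $L_i$ and lies on a segment from $z_{i-1}$ to a point of $R_i$. Hence $L_i$ separates the edge $z_{i-1}z_i$ from all later edges, and the path is plane.

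Let $j$ be the least index in $\{2,\dots,N-1\}$ with $c$ to the left of $x_j$, or $j=N$ if there is none. We check the new edges $z_{j-1}c$ and $cz_j$ against the earlier edges first. If $j>2$, then $c$ is to the right of $L_1,\dots,L_{j-1}$, so these lines separate the earlier edges from the new ones. If $j=2$, the only earlier edge is $oz_1$. It is adjacent to $z_1c$, and $\ell$ separates it from $cz_2$. As for the later edges, $L_j$ separates them from the new ones if $j<N$. If $j=N$, the only later edge is $z_Ne$. It is adjacent to $cz_N$, and $\ell$ separates it from $z_{N-1}c$.
\end{proof}

When one of $o,c,e$ is not needed, we take an auxiliary point for it and leave it out of the path. We mostly use the following form of the lemma.

\begin{lemma}\label{lem:median}
Let $|X|\ge3$, let $o$ be a point outside $\ch(X)$, and let $x$ be any point. There is a point $c\in X$ such that $\overline{oc}$ splits $X\setminus\{c\}$ into sets $A$ and $B$ with $|A|-|B|\in\{0,1\}$ and $x\notin A$. Moreover, $X\cup\{o\}$ has a plane spanning path starting at $o$ that consists of one edge from $o$ to $A$, one edge from $c$ to $A$, one edge from $c$ to $B$, and edges between $A$ and $B$.
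\end{lemma}

\begin{proof}
Sort $X$ by angle around $o$. If $|X|$ is odd, let $c$ be the middle point, and either side can serve as $A$. If $|X|$ is even, either of the two middle points can serve as $c$, and $A$ is then the first or the second half of $X$. In both cases the two candidates for $A$ are disjoint, so one of them avoids $x$. Now apply Lemma~\ref{lem:zigzag} to the line $\overline{oc}$.
\end{proof}

\paragraph{Chains of cells}
A \emph{cell} is a point set together with an edge $st$ of its convex hull, called the \emph{base}. The points other than $s$ and $t$ are its \emph{inner points}, and there may be none. A \emph{chain} in $X$ from $s$ to $t$ is a sequence of cells $X_1,\dots,X_r$ with union $X$ and bases $v_0v_1,\dots,v_{r-1}v_r$, such that
\begin{itemize}
\item the \emph{joints} $s=v_0,v_1,\dots,v_r=t$ are distinct,
\item $\ch(X_i)\cap\ch(X_{i+1})=\{v_i\}$, and the hulls of non-consecutive cells are disjoint.
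\end{itemize}
The only joints in a cell are the ends of its base. Replacing a cell $X_i$ by a chain in $X_i$ from $v_{i-1}$ to $v_i$ gives a chain again. If $X$ is an island, then so is every cell. Choosing a $(v_{i-1},v_i)$-path in each cell gives an $(s,t)$-path of $X$, and this path uses a base only if its cell has no inner points.

The next lemma is a form of a partition theorem of Garc\'ia and Tejel~\cite{GT} and Aurenhammer~\cite{Aur}; see~\cite{Sou} for the use of such partitions for alternating paths. We include a short proof, a discrete version of Aurenhammer's weighted skeleton.

\begin{lemma}\label{lem:partition}
Let $v_0,\dots,v_r$ be the vertices of an arc of $\ch(X)$, let $Y=X\setminus\{v_0,\dots,v_r\}$, and let $n_1,\dots,n_r$ be nonnegative integers with sum $|Y|$. Then $X$ has a chain with joints $v_0,\dots,v_r$ whose $i$-th cell has $n_i$ inner points.
\end{lemma}

\begin{proof}
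Let $d_i$ be the signed distance from $\overline{v_{i-1}v_i}$, taken positive on $Y$. Among the partitions $Y=Y_1\cup\dots\cup Y_r$ with $|Y_i|=n_i$, choose one that minimizes $\prod_i\prod_{y\in Y_i}d_i(y)$. Put $X_i=Y_i\cup\{v_{i-1},v_i\}$.

Fix $i\ne j$. Exchanging $y\in Y_i$ and $y'\in Y_j$ does not decrease the product, so $d_i(y)/d_j(y)\le d_i(y')/d_j(y')$. Hence, for some $\lambda>0$, the affine function $d_i-\lambda d_j$ is nonpositive on $Y_i$ and nonnegative on $Y_j$. It is also nonpositive on the $i$-th base and nonnegative on the $j$-th base, and it vanishes identically on neither. Its zero set is therefore a line that weakly separates $X_i$ from $X_j$. This line contains at most two points of $X$, so the two hulls can meet only in a common point of $X_i$ and $X_j$.
\end{proof}

\section{Approach overview}\label{sec:overview}

We halve $S$ three times, obtaining two halves, four quarters and eight classes. As in~\cite{KKLV}, the first path zig-zags between the halves, and the second one zig-zags inside each half. All edges inside the quarters are then still unused. In each quarter we construct two paths: a zig-zag path between its two classes, and a path that traverses one class after the other. A zig-zag path may end anywhere, so it can only be used at an end of a spanning path. The third and fourth spanning paths have four ends together, one for each quarter.

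The difficulty lies in passing from one class to the next. We always do so at a point of $S$ on the dividing line. By Lemma~\ref{lem:median}, we can arrange that such a point has at most one used edge into each class. Thus we must traverse a class between two given points, with at most one forbidden edge at each of them. This can fail only if the class is almost in convex position.

If each class can be traversed $k$ times, the same construction gives $k+3$ paths. To find many traversals, we let one of them consist of a zig-zag path and a walk along the convex hull. We then cut the set into a chain of cells that contain no edge of this traversal, except possibly their bases, and we recurse in the cells. Each round loses a factor $O(\tau(S))$ in the size of the cells.

\section{One plane spanning path with prescribed endpoints and forbidden edges}\label{sec:one}

Anti\'c et al.~\cite{ADF} determined when an $(s,t)$-path can avoid one given edge. We need to avoid two edges, one at each endpoint.

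\begin{lemma}\label{lem:avoid}
Let $s\ne t$ be extreme points of $X$, and let $f,g\in X\setminus\{s,t\}$. If at least two points of $X$ lie in the interior of $\ch(X)$, then $X$ has an $(s,t)$-path that uses neither $sf$ nor $tg$.
\end{lemma}

\begin{proof}
Call $sf$ and $tg$ forbidden. Every arc leaves out at least two points of $X$.

\case{1} \emph{Some arc from $s$ to $t$ contains a forbidden edge.}
This arc has at least two edges, and only its first and last edges can be forbidden. Apply Lemma~\ref{lem:partition} so that exactly the cells with a forbidden base receive inner points, and apply Lemma~\ref{lem:st} in each cell. If the first base is $sf$, the resulting path leaves $s$ by another edge. Otherwise it leaves $s$ along the first base, which is allowed. The same holds at $t$.

\case{2} \emph{No hull edge is forbidden, and some arc from $s$ to $t$ has at least three edges.}
Apply Lemma~\ref{lem:partition} to this arc, with all inner points in the second cell. The resulting path starts and ends with hull edges.

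\case{3} \emph{No hull edge is forbidden, and both arcs have at most two edges.}
Let $N=X\setminus\{s,t\}$, so that $|N|\ge3$. If $\ch(X)$ is a quadrilateral $svtv'$, extend a $(v,v')$-path of $N$ by the hull edges $sv$ and $v't$.

Otherwise $\ch(X)$ is a triangle $svt$. Sort $N\setminus\{v\}$ by angle around $v$, from $s$ towards $t$, and let $y_s\ne y_t$ be the first and the last point. Let $w\ne v$ be a point of $N$ closest to $\overline{st}$. For $y\in\{y_t,w\}$, the segment $yt$ meets $\ch(N)$ only in $y$. If one such $y$ differs from $g$, extend a $(v,y)$-path of $N$ by $sv$ and $yt$. This works unless $y_t=w=g$. The symmetric construction works unless $y_s=w=f$. Since $y_s\neq y_t$, one of the two succeeds.
\end{proof}

\section{Four edge-disjoint plane spanning paths}\label{sec:four}

A \emph{piece} is an island with two distinguished extreme points, its \emph{ports}, and at most one \emph{forbidden} edge at each port. A forbidden edge joins its port to a point that is not a port. A \emph{traversal} of a piece is a plane spanning path between its ports that uses no forbidden edge. Both theorems rest on the following reduction.

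\begin{proposition}\label{prop:pieces}
Every set $S$ of $n\ge32$ points contains eight pieces, each with more than $n/8$ points, with the following property. If each piece has $k\ge1$ edge-disjoint traversals, then $S$ has $k+3$ edge-disjoint plane spanning paths.
\end{proposition}

\begin{proof}
\emph{The halves.} Let $o$ be an extreme point of $S$. Choose a line $\ell$ through $o$ that splits $S\setminus\{o\}$ into sets $W$ and $W'$ with $|W|-|W'|\in\{0,1\}$. Lemma~\ref{lem:zigzag} gives a plane spanning path $P_1$ that consists of an edge $ox$ with $x\in W$ and of edges between $W$ and $W'$.

\emph{The quarters.} Apply Lemma~\ref{lem:median} to $W$, $o$ and $x$, obtaining $W=A\cup\{c\}\cup B$ and a path starting at $o$. In the same way obtain $W'=A'\cup\{c'\}\cup B'$ and a second path starting at $o$. The two paths lie on opposite sides of $\ell$, so their union is a plane spanning path $P_2$. It is edge-disjoint from $P_1$ because $x\notin A\cup A'$.

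Call $A,B,A',B'$ the quarters, and put $c_A=c_B=c$ and $c_{A'}=c_{B'}=c'$. For each quarter $Q$, the graph $P_1\cup P_2$ has
\begin{itemize}
\item no edge inside $Q$;
\item at most one edge from $o$ to $Q$, since $P_2$ joins $o$ to $A$ and $A'$, and $x$ is in neither;
\item exactly one edge from $c_Q$ to $Q$, say $c_Qx_Q$.
\end{itemize}

\emph{The classes.} For each quarter $Q$, apply Lemma~\ref{lem:median} to $Q$, with $c_Q$ and $x_Q$ in the roles of $o$ and $x$. We obtain a point $q\in Q$, two classes on opposite sides of $\overline{c_Qq}$, and a plane spanning path $Z_Q$ of $Q\cup\{c_Q\}$ starting at $c_Q$. The first edge of $Z_Q$ goes to a class that does not contain $x_Q$. Hence $P_1$, $P_2$ and the four paths $Z_Q$ are edge-disjoint. Let $G$ be their union. Then $G$ has no edge inside a class, and each of $o,c_Q,q$ has at most one $G$-neighbor in each class of $Q$.

\emph{The pieces.} Let $Q_1$ be the class of $Q$ on the same side of $\overline{c_Qq}$ as $o$, and let $Q_2$ be the other one. The two pieces of $Q$ are
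\[
Q_1\cup\{o,q\}\ \text{ with ports } o,q,
\qquad
Q_2\cup\{q,c_Q\}\ \text{ with ports } q,c_Q .
\]
The forbidden edges of a piece are the edges of $G$ from its ports to its class. The ports lie on supporting lines of their piece, so they are extreme. Each piece consists of the points of $S$ in three closed half-planes, bounded by $\ell$, $\overline{oc_Q}$ and $\overline{c_Qq}$, except that the extreme point $c_Q$ is left out of the first piece. So the pieces are islands.

Each halving step turns a set of $m$ points into parts of at least $\lfloor(m+1)/2\rfloor-1$ points. A class therefore has at least $\lfloor (n+1)/8\rfloor-1\ge3$ points, and a piece has more than $n/8$ points. In particular, a traversal does not use the edge between the ports, so it uses no edge of $G$.

\emph{The remaining paths.} The hulls of the two pieces of $Q$ meet only in $q$. For $i=1,\dots,k$, their $i$-th traversals thus combine into an $(o,c_Q)$-path $M_Q^i$ of $Q\cup\{o,c_Q\}$. Every edge of $M_Q^i$ has one endpoint in $Q$ and the other in $Q\cup\{o,c_Q\}$. Hence all the paths $M_Q^i$ are edge-disjoint from each other and from $G$. Define
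\begin{align*}
P_3&=Z_A^{-1}\circ (M_B^1)^{-1}\circ M_{B'}^1\circ Z_{A'},\\
P_4&=Z_B^{-1}\circ (M_A^1)^{-1}\circ M_{A'}^1\circ Z_{B'}.
\end{align*}
For $i=2,\dots,k$, let $P_{i+3}$ be the union of $M_A^i,M_B^i,M_{A'}^i,M_{B'}^i$, with the edges of $M_B^i$ and $M_{B'}^i$ at $o$ deleted.

Each of $P_3,\dots,P_{k+3}$ is a spanning path of $S$ made of four plane parts, one for each quarter. The lines $\ell$, $\overline{oc}$ and $\overline{oc'}$ separate these parts, so they can meet only in the vertices $o,c,c'$. Thus $P_1,\dots,P_{k+3}$ are edge-disjoint plane spanning paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
(a) Each piece is an island with at least $\lfloor n/8\rfloor+1$ points. If at most one of them were in the interior of its hull, this hull would violate the hypothesis. So every piece has a traversal by Lemma~\ref{lem:avoid}, and Proposition~\ref{prop:pieces} applies with $k=1$.

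(b) From each piece, delete the at most two points that are joined to a port by a forbidden edge. At least one point of the class remains. By Lemma~\ref{lem:st}, the rest of the piece has a plane spanning path between the ports, and this path uses no edge of $G$. Build $P_3$ and $P_4$ from these paths. Each of them passes through four pieces and so misses at most eight points.
\end{proof}

\section{Many edge-disjoint plane spanning paths}\label{sec:many}

A chain \emph{avoids} a set $F$ of edges if no cell contains an edge of $F$ other than its base. If all its cells have inner points, then every $(s,t)$-path obtained from such a chain is edge-disjoint from $F$. In the next three lemmas, $m\ge1$ and $\tau\ge\tau(X)$ are integers. In particular, every arc of every subset of $X$ has at most $\tau$ vertices.

\begin{lemma}\label{lem:joint}
Let $X$ be a cell with base $st$ and at least $4\tau m$ inner points, and let $f$ be an inner point. Then $X$ has a chain from $s$ to $t$ in which $f$ is a joint and every cell has at least $m$ inner points.
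\end{lemma}

\begin{proof}
Let $\overline{fp}$ be a balanced line for $X$. It has at least $2\tau m\ge\tau+\tau m$ points on each side.

\case{1} \emph{The points $s$ and $t$ are not in the same open half-plane of $\overline{fp}$.}
Split $X$ along the line into sets $X'\ni s$ and $X''\ni t$, putting $f$ in both and $p$ in exactly one. Their hulls meet only in $f$, which is extreme in both. Apply Lemma~\ref{lem:partition} to an arc of $X'$ from $s$ to $f$ and to an arc of $X''$ from $f$ to $t$, with at least $m$ inner points in every cell. Concatenate the two chains.

\case{2} \emph{The points $s$ and $t$ are in the same open half-plane.}
Let $X'$ be the set of points of $X$ in the closure of this half-plane. Then $fp$ is an edge of $\ch(X')$. Apply Lemma~\ref{lem:partition} to the arc of $X'$ from $s$ to $t$ that contains $fp$. Give no inner points to the cell on $fp$ and at least $m$ to every other cell. Finally add $X\setminus X'$ to the cell on $fp$. Its hull grows only on the far side of $\overline{fp}$, so we still have a chain.
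\end{proof}

\begin{lemma}\label{lem:clean}
Let $|X|\ge10\tau m$, and let $\Gamma$ be an arc between extreme points $s$ and $t$ of $X$. Let $F$ consist of some edges of $\Gamma$, at most one further edge at $s$, and at most one further edge at $t$. Then $X$ has a chain from $s$ to $t$ that avoids $F$ and has at least $m$ inner points in every cell.
\end{lemma}

\begin{proof}
No cell of a chain with two or more cells contains the edge $st$. So we may drop $st$ from $F$ and, passing to the other arc if necessary, assume that $\Gamma$ has at least two edges. Apply Lemma~\ref{lem:partition} to $\Gamma$, with at least $4\tau m$ inner points in the first and in the last cell, and at least $m$ in each other cell. This is possible because $\tau+8\tau m+\tau m\le10\tau m$.

If $F$ has an edge $sf$ with $f$ an inner point of the first cell, replace that cell by the chain of Lemma~\ref{lem:joint}. Do the same at $t$. Now every edge of $F$ that is contained in a cell connects two joints, and hence is the base of that cell.
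\end{proof}

The next lemma is the recursive step.

\begin{lemma}\label{lem:step}
Let $X$ be a cell with base $st$ and $M\ge21\tau m$ inner points. Then $X$ has an $(s,t)$-path $P$ and a chain from $s$ to $t$ that avoids the edges of $P$ and has at least $m$ inner points in every cell.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_M$ be the inner points, sorted by angle around $s$ starting from the ray $st$. Let $r_i$ be the number of points among $p_1,\dots,p_i$ that are not extreme in $X$. The difference $(M-i)-r_i$ is positive for $i=1$, is at most $0$ for $i=M$, and drops by $1$ or $2$ in each step. Fix an index $i$ for which it is $0$ or $-1$. Put $q=p_i$ and $L=\{p_{i+1},\dots,p_M\}$. Since $|L|+r_i\ge M-(\tau-2)$, we have
\[
r_i\ge|L|\ge (M-\tau)/2\ge10\tau m .
\]
Let $R$ be the set of non-extreme points of $X$ among $p_1,\dots,p_{i-1}$. We regard $\overline{sq}$ as horizontal, with $s$ to the right of $q$.

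\case{1} \emph{The point $q$ is extreme in $X$.}
Then $|R|=r_i$. Lemma~\ref{lem:zigzag}, with $A=R$, $B=L$, $o=q$ and $e=s$, gives a plane path from $q$ to $s$ through $R\cup L$. Put $v=q$.

\case{2} \emph{The point $q$ is not extreme in $X$.}
The ray $sq$ leaves $\ch(X)$ through an edge with one endpoint in $L$. Let $v$ be the other endpoint, possibly $v=t$. Then $|R\cup\{v\}|=r_i$. Lemma~\ref{lem:zigzag}, with $A=R\cup\{v\}$, $B=L$, $c=q$ and $e=s$, gives a plane path from $z_1=v$ to $s$ through $R\cup L\cup\{q\}$.

\smallskip
In both cases, the points not yet visited are the extreme points that follow $v$ on the arc from $v$ to $t$ not containing $s$. Adding this arc gives an $(s,t)$-path $P$, since hull edges cannot be crossed.

Consider $X'=L\cup\{s,q\}$ and $X''=\{t,p_1,\dots,p_i\}$. Both sets have at least $10\tau m$ points, and their hulls meet only in $q$, which is extreme in both. Of the edges of $P$, the set $X'$ contains at most one at $s$, at most one at $q$, and no other. The set $X''$ contains the added hull edges, at most one further edge at $q$, and no other. The added hull edges lie on a single arc of $X''$ from $q$ to $t$. So Lemma~\ref{lem:clean} gives a chain in $X'$ from $s$ to $q$ and a chain in $X''$ from $q$ to $t$, both avoiding $P$. Their concatenation is the required chain.
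\end{proof}

\begin{proposition}\label{prop:cell}
Let $k\ge1$ and $\tau\ge\tau(X)$. A cell $X$ with base $st$ and at least $(21\tau)^{k-1}$ inner points has $k$ edge-disjoint $(s,t)$-paths.
\end{proposition}

\begin{proof}
For $k=1$ this is Lemma~\ref{lem:st}. For $k>1$, apply Lemma~\ref{lem:step} with $m=(21\tau)^{k-2}$. By induction, each cell of the chain has $k-1$ edge-disjoint plane spanning paths between the ends of its base. They combine into $k-1$ edge-disjoint $(s,t)$-paths of $X$, and none of these shares an edge with $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\tau=\tau(S)$ and $k=\lfloor\log(n/4)/\log(21\tau)\rfloor$. For $k=0$, the claim is the theorem of~\cite{KKLV} that three paths exist for $n\ge10$. Let $k\ge1$ and $m=(21\tau)^{k-1}$. Then $n\ge84\tau m$, so each piece of Proposition~\ref{prop:pieces} has more than $10\tau m$ points. By Lemma~\ref{lem:clean}, it has a chain between its ports that avoids the forbidden edges and has at least $m$ inner points in every cell. Applying Proposition~\ref{prop:cell} to the cells gives $k$ edge-disjoint traversals of the piece. Proposition~\ref{prop:pieces} now gives $k+3$ paths.
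\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
A balanced line $\overline{st}$ splits $S$ into two cells with the common base $st$. Each has $k$ edge-disjoint $(s,t)$-paths by Proposition~\ref{prop:cell}, and these meet the line only in $s$ and $t$. Join the paths in pairs, one from each side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let the square have area one, and let $\mu(T)$ be the area of the part of $T$ inside it. Rectangles of arbitrary orientation have bounded VC-dimension. By the theorem on relative approximations~\cite{HPS}, there is a constant $C$ such that, with probability tending to one, every rectangle $T$ satisfies
\[
\tfrac12 n\mu(T)-C\log n\le|S\cap T|\le 2n\mu(T)+C\log n .
\]
Assume this, let $n$ be large, and let $X$ be a cell that is an island and has $M\ge\log^7 n$ inner points. A convex polygon contains a rectangle and is contained in a rectangle, both of area within a constant factor of its own. By the lower bound above, $X$ therefore lies in a rectangle of area $O(M/n)$. Cut this rectangle into a grid with $O(\sqrt M)$ rows and columns, whose boxes have area at most $1/n$. Each box holds $O(\log n)$ points, and the boundary of any convex polygon spanned by $X$ is covered by $O(\sqrt M)$ boxes. Hence $\tau(X)=O(\sqrt M\log n)$.

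Thus Lemma~\ref{lem:step} applies to $X$ with $m=\lceil M^{1/3}\rceil$, and the new cells are islands again. By the induction used for Proposition~\ref{prop:cell}, such a cell has $k$ edge-disjoint paths if $M\ge(\log^7n)^{3^{k-1}}$. Taking $X=S$, with any hull edge as the base, gives $k=\Omega(\log\log n)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Our results restrict the point sets that can have few edge-disjoint plane spanning paths. A large set with only three such paths must span an almost empty convex polygon with at least $\lfloor n/8\rfloor$ vertices. A set with at most $k+2$ such paths must have $\Omega(n^{1/k})$ points in convex position.

The main question we leave open is whether every sufficiently large set has four paths. The hypothesis of Theorem~\ref{thm:four}(a) is not necessary, as convex position shows, but our construction cannot do without it. The paths $P_2$, $P_3$ and $P_4$ each span the half $W$ starting from the same point $o$. If $W\cup\{o\}$ is in convex position, each of them would have to begin with one of the two hull edges at $o$, an obstruction already noted in~\cite{KKLV}.

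It would also be interesting to weaken the hypothesis of Theorem~\ref{thm:many}. Does the number of paths tend to infinity as soon as $\tau(S)=o(n)$?

\end{document}
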